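\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\af}{\mathrm{af}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\QLS}{\mathrm{QLS}}
\newcommand{\QB}{\mathrm{QBG}(W)}
\newcommand{\SLS}{\mathbb{B}^{\frac{\infty}{2}}_{0}}
\newcommand{\fm}[1]{f_{#1}^{\max}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\ti}[1]{\widetilde{#1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gch}{gch}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
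\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\begin{document}

\title{\Large\bf Tensor product decomposition theorem\\
for quantum Lakshmibai-Seshadri paths and\\
arbitrary finite regular crystals in all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\QLS(\lambda)$ be the crystal of quantum Lakshmibai-Seshadri paths of
level-zero dominant shape $\lambda$. For untwisted affine Lie algebras, Naito,
Nomoto, and Sagaki expressed the degree function at a Weyl group element on
$\QLS(\lambda)\otimes\QLS(\mu)$ in terms of the degree functions of the two
factors. We extend their theorem to all affine types, and we replace
$\QLS(\mu)$ by an arbitrary finite regular crystal, such as a tensor product of
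Kirillov-Reshetikhin crystals. As applications, we obtain a recursion formula for
graded characters and a formula for the local energy function. We also show that
the hypothesis on the first factor is optimal. If the first factor is the crystal
basis $A$ of a good module, then the formula becomes an inequality, and equality
holds identically if and only if $A\cong\QLS(\lambda)$ for some $\lambda$.
\end{abstract}

\section{Introduction.}

In \cite{NNS}, Naito, Nomoto, and Sagaki determined how the degree function on
quantum Lakshmibai-Seshadri (QLS for short) paths decomposes on a tensor product.
Let us recall their result. Let $\Fg_{\af}$ be an untwisted affine Lie algebra with
finite Weyl group $W$, and let $\lambda,\mu$ be level-zero dominant integral weights.
By \cite{NS05}, there is an isomorphism
$\Theta:\QLS(\lambda+\mu)\to\QLS(\lambda)\otimes\QLS(\mu)$ of crystals. By \cite{KNS},
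it lifts to an embedding $\Xi$ of crystals of semi-infinite LS paths. The main
theorem of \cite{NNS} (Theorem~3.2 there) computes $\Xi$ from $\Theta$. In particular, if
$\Theta(\eta)=\eta_1\otimes\eta_2$ and $w\in W$, then
\begin{equation}\label{eq:NNS}
\deg_{w}(\eta)=\deg_{\iota(\eta_2,w)}(\eta_1)+\deg_{w}(\eta_2)
-\pair{\lambda}{\zeta(\eta_2,w)}.
\end{equation}
Here $\deg_w$ is the degree function at $w$. The element $\iota(\eta_2,w)\in W$ and
the element $\zeta(\eta_2,w)$ of the coroot lattice are computed from the directions
of the path $\eta_2$ in the quantum Bruhat graph. Summing over $\eta$ gives the
recursion of Feigin and Makedonskyi \cite{FM1} for the graded characters of
generalized Weyl modules.

In the untwisted case, the character identity was later extended to non-dominant $\mu$,
with signs, by means of the quantum alcove model and of interpolated QLS paths
\cite{LNS,KLN,KN}. In the twisted case, generalized Weyl modules were studied in
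\cite{FM2}, and the semi-infinite LS path model was constructed by Adachi and Koike
\cite{AdK}, following work of Nomoto in type $A_{2n}^{(2)}$. All of these works concern
crystals and modules built from the level-zero fundamental representations.

In this paper, we show that \eqref{eq:NNS} requires neither that $\Fg_{\af}$ be untwisted
nor that the second factor consist of paths. Let $\Fg_{\af}$ be any affine Lie algebra,
and let $B$ be any finite regular crystal; $B$ need not be connected, and need not come
from a module. For $b\in B$ and $x$ in the affine Weyl group $W_{\af}$, we define an integer
$\deg_x(b)$ and an element $b*x\in W_{\af}$ from the crystal graph alone. For $w\in W$, we
write $b*w=\iota(b,w)t_{\zeta(b,w)}$. When $B=\QLS(\mu)$, these are the quantities in
\eqref{eq:NNS}. Our main result (Theorem~\ref{thm:main}) asserts that
\begin{equation}\label{eq:intro}
\deg_x(\eta\otimes b)=\deg_{b*x}(\eta)+\deg_x(b),\qquad
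(\eta\otimes b)*x=\eta*(b*x)
\end{equation}
for all $\eta\in\QLS(\lambda)$ and $b\in B$. It also gives the embedding $\Xi$, and the
formula for it, in every affine type.

As an application, we obtain the recursion (Corollary~\ref{cor:gch})
\[
\gch_w(\QLS(\lambda)\otimes B)=\sum_{b\in B}e^{\wt(b)}
q^{\deg_w(b)-\pair{\lambda}{\zeta(b,w)}}\gch_{\iota(b,w)}\QLS(\lambda).
\]
When a combinatorial $R$-matrix exists, $\deg_x$ satisfies the same recursion as the
energy function (Proposition~\ref{prop:energy}). Hence \eqref{eq:intro} also computes the
energy on the tensor product of $\QLS(\lambda)$ with arbitrary Kirillov-Reshetikhin
(KR for short) crystals.

One may ask whether $\QLS(\lambda)$ can be replaced by a general crystal as well.
Theorem~\ref{thm:first} shows that it cannot, and gives the substitute. If $A$ is the
crystal basis of a good module, then
\[
\deg_{b*x}(a)\le\deg_x(a\otimes b)-\deg_x(b)\le\deg_x(a)
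\qquad(a\in A,\ b\in B).
\]
The first inequality is an equality for all $a$, $B$, $b$, $x$ if and only if
$A\cong\QLS(\lambda)$ for some $\lambda$. For a simple crystal $A$ that is not assumed to
come from a module, we prove a weaker converse, at the level of graded characters.
Non-dominant weights are not treated here.

Our proofs use induction along sequences of operators $\fm{i}$, as in
\cite{AK,NS08,NNS}. The behavior of initial and final directions under root operators
goes back to \cite{Lit94}, and their versions relative to a Weyl group element appear in
\cite{LeSh,KNS}. The new point is that the relative initial direction is determined by
which of the numbers $\ve_i$ vanish along such a sequence, so that it makes sense in any crystal.

The paper is arranged in the following way. In Section~\ref{sec:basic}, we define the
degree function on a finite regular crystal, and recall what we need about QLS paths and
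Deodhar lifts. In Section~\ref{sec:main}, we state our results and prove
Theorem~\ref{thm:main}. In Section~\ref{sec:first}, we prove Theorem~\ref{thm:first}.

\section{Finite regular crystals and quantum Lakshmibai-Seshadri paths.}
\label{sec:basic}

\subsection{Affine Lie algebras.}

Let $\Fg_{\af}$ be an arbitrary affine Lie algebra, with simple roots $\alpha_i$ and simple
coroots $\alpha_i^\vee$, $i\in I_{\af}=I\sqcup\{0\}$, numbered as in \cite{Kac}. Let $d$ be
the scaling element, so that $\pair{\alpha_i}{d}=\delta_{i0}$. Let $\delta$ be the multiple
of the null root with $\pair{\delta}{d}=1$. Denote by $\vpi_i$, $i\in I$, the level-zero
fundamental weights, with $\pair{\vpi_i}{d}=0$, and set
\[
P:=\bigoplus_{i\in I}\BZ\vpi_i,\qquad P^+:=\sum_{i\in I}\BZ_{\ge0}\vpi_i,\qquad
\rho:=\sum_{i\in I}\vpi_i.
\]
Let $\cl:P\oplus\BZ\delta\to P$ be the projection.

The Weyl group is $W_{\af}=W\ltimes\{t_\xi\mid\xi\in Y\}$. Here $W=\langle s_i\mid i\in I\rangle$,
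$Y$ is a lattice in $\bigoplus_{i\in I}\BR\alpha_i^\vee$, and
$t_\xi\nu=\nu-\pair{\nu}{\xi}\delta$ for $\nu$ of level zero. We fix $\xi_0\in Y$ that is
regular dominant, that is, $\pair{\alpha_i}{\xi_0}>0$ for all $i\in I$. A real root $\beta$ is
\emph{classically positive} if $\pair{\beta}{\xi_0}>0$. In this case
$\pair{\lambda}{\beta^\vee}\ge0$ for all $\lambda\in P^+$. Exactly one of $\pm\beta$ is
classically positive.

For $\lambda\in P^+$, we set
\[
S_\lambda:=\{i\in I\mid\pair{\lambda}{\alpha_i^\vee}=0\},\qquad
Y_\lambda:=Y\cap\sum_{i\in S_\lambda}\BR\alpha_i^\vee,\qquad
K_\lambda:=W_{S_\lambda}\ltimes\{t_\xi\mid\xi\in Y_\lambda\}.
\]
The group $K_\lambda$ fixes $\lambda$, is normalized by all translations, and contains every
reflection $s_\beta$ with $\pair{\lambda}{\beta^\vee}=0$.

\subsection{Semi-infinite Bruhat order and the quantum Bruhat graph.}

For $x,y\in W_{\af}$, we write $x\preceq y$ if $xt_\xi\le yt_\xi$ in the Bruhat order for all
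sufficiently dominant $\xi\in Y$. This is the semi-infinite Bruhat order (see \cite{Lu80} and
\cite[Appendix~A]{INS}). It is invariant under right multiplication by translations.

We call $i\in I_{\af}$ an \emph{ascent} of $x$ if $x^{-1}\alpha_i$ is classically positive, or
equivalently, if $x\prec s_ix$. Let $\sL_i(x)$ and $\sU_i(x)$ denote the lower and the upper of
the two elements $x$, $s_ix$. The lifting property of the Bruhat order gives
\begin{equation}\label{eq:Z}
\sL_i(x)\preceq y\iff x\preceq\sU_i(y).
\end{equation}

The Coxeter system $(W_{\af},\{s_i\}_{i\in I_{\af}})$, with its node $0$, is also that of an
untwisted affine Lie algebra, which we take to be $\Fg_{\af}$ if $\Fg_{\af}$ is untwisted.
We identify its finite coroot lattice with $Y$, and denote its quantum Bruhat graph
\cite{BFP} by $\QB$. Thus the vertex set is $W$, and each edge has a weight in $Y$, which is
$0$ for a Bruhat edge and the coroot of the label for a quantum edge. The following facts
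involve only this Coxeter system, and so they are available in all types.

\begin{prop}\label{prop:QBG}\mbox{}
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[Appendix~A]{INS})} The order $\preceq$ is graded. Its covering relations
are $wt_\xi\prec vt_{\xi+\gamma}$, where $w\to v$ is an edge of $\QB$ of weight $\gamma$.
\item[\rm(2)] {\rm(\cite[Theorem~7.1]{LNSSS1})} For $S\subset I$ and $v,w\in W$, the coset $vW_S$
has a least element $\min(vW_S,\le_w)$ in the $w$-tilted Bruhat order. It is the unique element
of $vW_S$ at the smallest directed distance from $w$.
\item[\rm(3)] {\rm(\cite[Proposition~8.1]{LNSSS1}, \cite[Lemma~7.2]{LNSSS2})} All shortest directed
paths from $w$ to $v$ have the same weight $\wt(w\Rightarrow v)$. For $\lambda\in P^+$, its class
modulo $Y_\lambda$ depends only on $wW_{S_\lambda}$ and $vW_{S_\lambda}$.
\end{enumerate}
\end{prop}

For a word $\bi=(i_1,\dots,i_N)$ in $I_{\af}$ and $x\in W_{\af}$, set $x^{(k)}:=s_{i_k}\cdots s_{i_1}x$.
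We say that $\bi$ is \emph{$x$-ascending} if $i_k$ is an ascent of $x^{(k-1)}$ for all $k$. We call
$x^{(N)}$ its \emph{end}.

\begin{lem}\label{lem:word}\mbox{}
\begin{enumerate}
\item[\rm(1)] An $x$-ascending word is reduced, and every reduced word for the same element is $x$-ascending.
\item[\rm(2)] Let $x,y\in W_{\af}$, and let $\xi\in Y$ be regular dominant. For all large $n$, there is
an $x$-ascending word with end $yt_{n\xi}$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $n$, the lengths of the elements $x^{(k)}t_{n\xi_0}$ increase with $k$, so an ascending word is
reduced. A reduced word for $g=s_{i_N}\cdots s_{i_1}$ is $x$-ascending if and only if $x^{-1}\beta$ is
classically positive for every positive root $\beta$ such that $g\beta$ is negative. This proves (1).

Let $\beta$ be a positive real root such that $x^{-1}\beta$ is not classically positive. Then
\[
yt_{n\xi}x^{-1}\beta=yx^{-1}\beta-n\pair{x^{-1}\beta}{\xi}\delta
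\]
is positive once $n$ exceeds a bound independent of $\beta$, because $yx^{-1}$ has finitely many
inversions. This proves (2).
\end{proof}

\subsection{Finite regular crystals and the degree function.}

A crystal with weights in $P$ is \emph{regular} if its restriction to each proper subset
$J\subsetneq I_{\af}$ is the crystal basis of an integrable module over the corresponding quantum
group. Finite regular crystals are closed under tensor products. We set
$\fm{i}b:=f_i^{\vp_i(b)}b$ and $\fm{\bi}:=\fm{i_N}\cdots\fm{i_1}$. In Kashiwara's convention for tensor
products, which we follow,
\begin{equation}\label{eq:tensor}
\fm{i}(a\otimes b)=f_i^ka\otimes\fm{i}b,\qquad k=\max\{\vp_i(a)-\ve_i(b),\,0\}.
\end{equation}
On a regular crystal, the operators $\fm{i}$ satisfy the braid relations
\cite[Corollaire~9.1.4]{KasF}. The group $W_{\af}$ acts by operators $S_g$, where $S_{s_i}$ reverses the
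$i$-strings \cite[Sect.~7]{Kas94}. An element $b$ is \emph{extremal} if $\ve_i(S_gb)\vp_i(S_gb)=0$ for all
$g$ and $i$.

A finite regular crystal is \emph{simple of shape} $\lambda\in P^+$ if all of its extremal elements have
weights in $W\lambda$, and exactly one element has weight $\lambda$ \cite{AK}. We then write $u_x$ for the
unique element of weight $\cl(x\lambda)$.

Let $B$ be a finite regular crystal. For $b\in B$ and a word $\bi$, set
$b_k:=\fm{i_k}\cdots\fm{i_1}b$. We say that $b$ is \emph{$x$-extremal} if $\ve_{i_k}(b_{k-1})=0$ for every
$x$-ascending word and every $k$. An $x$-ascending word with end $z$ is \emph{terminal for $(b,x)$} if
$\fm{\bi}b$ is $z$-extremal. An ascending prolongation of a terminal word is terminal.

\begin{lem}\label{lem:term}\mbox{}
\begin{enumerate}
\item[\rm(1)] Every $x$-ascending word can be prolonged to one that is terminal for $(b,x)$.
\item[\rm(2)] A $z$-extremal element is extremal, and its weight lies in $\cl(zP^+)$. In a simple crystal,
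$u_z$ is the only $z$-extremal element.
\item[\rm(3)] Let $A$ be simple, and $a\in A$. Every $x$-ascending word can be prolonged to one, with end $z$,
such that $\fm{\bi}(a\otimes b)=u_z\otimes\fm{\bi}b$ and $\fm{\bi}b$ is $z$-extremal. This word is terminal for
$(a\otimes b,x)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\wt(b_k)=\cl\bigl(s_{i_k}\wt(b_{k-1})-\ve_{i_k}(b_{k-1})\alpha_{i_k}\bigr)$. Hence the numbers
$p_k:=\pair{(x^{(k)})^{-1}\wt(b_k)}{\xi_0}$ satisfy
\[
p_k-p_{k-1}=\ve_{i_k}(b_{k-1})\,\pair{(x^{(k-1)})^{-1}\alpha_{i_k}}{\xi_0},
\]
and the last pairing is positive. The $p_k$ range over a finite set that does not depend on the word.
A prolongation for which $p_N$ is maximal is therefore terminal.

(2) Let $b$ be $z$-extremal, and $g\in W_{\af}$. Choose $n$ such that $zt_{n\xi_0}z^{-1}$ acts trivially on the
finite set $B$, and such that some $z$-ascending word has end $gzt_{n\xi_0}$. Along this word, each $\fm{i}$
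acts as $S_{s_i}$, so the word takes $b$ to $S_gb$. Thus $\ve_i(S_gb)=0$ for every ascent $i$ of $gz$. For the
other $i$, we get $\vp_i(S_gb)=\ve_i(S_{s_ig}b)=0$. Hence $b$ is extremal. Taking $g=z^{-1}$ shows that
$\cl(z^{-1}\wt(b))\in P^+$. In a simple crystal this forces $b=u_z$. Conversely, $u_z$ is extremal, so for an ascent
$i$ of $z$ we have $\ve_i(u_z)=0$ and $\fm{i}u_z=u_{s_iz}$.

(3) Once the second factor is extremal with respect to the current end, each further letter acts by $\fm{i}$ on both
factors, by \eqref{eq:tensor}. So we may apply (1) to the second factor and then to the first.
\end{proof}

\begin{dfn}\label{dfn:deg}
Let $\bi$ be terminal for $(b,x)$, with end $z$. Write $\wt(\fm{\bi}b)=\cl(z\mu)$ with $\mu\in P^+$. The
\emph{degree of $b$ at $x$} is
\[
\deg_x(b):=\pair{z\mu}{d}+\sum_{k\,:\,i_k=0}\vp_0(b_{k-1}).
\]
We set $\gch_xB:=\sum_{b\in B}q^{\deg_x(b)}e^{\wt(b)}$.
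\end{dfn}

The degree does not depend on $\bi$. Indeed, appending an ascent $i$ of $z$ changes the two summands by
$-\delta_{i0}\pair{z\mu}{\alpha_0^\vee}$ and $\delta_{i0}\pair{z\mu}{\alpha_0^\vee}$. By Lemma~\ref{lem:word}, two
terminal words have prolongations that differ by braid moves. A braid move in $i,j$ does not change
$\fm{\bi}b$. Nor does it change the number of times $f_0$ is applied, since $\cl(\alpha_i)$ and $\cl(\alpha_j)$
are linearly independent.

The degree is clearly invariant under isomorphisms of crystals. If $i$ is an ascent of $x$, then
\begin{equation}\label{eq:rec}
\deg_x(b)=\deg_{s_ix}(\fm{i}b)+\delta_{i0}\vp_i(b).
\end{equation}
In particular, $\deg_e$ is constant on classical components. In a simple crystal of shape $\lambda$, we have
\begin{equation}\label{eq:trans}
\deg_x(u_x)=\pair{x\lambda}{d},\qquad \deg_{xt_\xi}=\deg_x-\pair{\lambda}{\xi}.
\end{equation}

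\subsection{Quantum Lakshmibai-Seshadri paths and their lifts.}

For $\lambda\in P^+$, let $\QLS(\lambda)$ be the set of images under $\cl$ of Littelmann's LS paths of shape
$\lambda$ \cite{Lit95}. In the untwisted case, these are the QLS paths \cite[Theorem~3.3]{LNSSS2}. We write
\begin{equation}\label{eq:eta}
\eta=(\nu_1,\dots,\nu_s;\sigma_0,\dots,\sigma_s),\qquad 0=\sigma_0<\dots<\sigma_s=1,
\end{equation}
for the path with derivative $\nu_j\in W\lambda$ on $(\sigma_{j-1},\sigma_j)$. We allow $\nu_j=\nu_{j+1}$.

Fix $i\in I_{\af}$, and let $m$ be the minimum of $h(t):=\pair{\eta(t)}{\alpha_i^\vee}$. Then $\ve_i(\eta)=-m$ and
$\vp_i(\eta)=h(1)-m$. Suppose that $\vp_i(\eta)\ge1$. Let $t_0$ be the last time at which $h=m$, and let $t_1$ be
the first time after $t_0$ at which $h=m+1$. The local minima of $h$ are integers \cite[Lemma~4.5]{Lit95}. Consequently,
$h$ is strictly increasing on $[t_0,t_1]$, and $h\ge m+1$ on $[t_1,1]$. The root operator $f_i$ replaces the derivative
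$\nu$ by $\cl(s_i\nu)$ on $[t_0,t_1]$. The operator $e_i$ is its inverse, and has the mirror-image description.

\begin{thm}[{\cite{NS05}; see also \cite[Sect.~2]{NS08}}]\label{thm:NS}
In every affine type, $\QLS(\lambda)$ is a simple crystal of shape $\lambda$, in which $u_x$ is the straight line to
$\cl(x\lambda)$. For $\lambda,\mu\in P^+$, there is a unique isomorphism
$\Theta:\QLS(\lambda+\mu)\to\QLS(\lambda)\otimes\QLS(\mu)$, and it sends $u_e$ to $u_e\otimes u_e$.
\end{thm}

A \emph{lift} of $\eta$ is a step function $\pi=(x_1K_\lambda,\dots,x_sK_\lambda;\sigma_0,\dots,\sigma_s)$ on $[0,1]$
such that $\cl(x_j\lambda)=\nu_j$, for some expression \eqref{eq:eta} of $\eta$. Its weight is
$\wt(\pi):=\sum_j(\sigma_j-\sigma_{j-1})x_j\lambda$. A root operator acts on $\pi$ by left multiplication by $s_i$ on
the interval on which it reflects $\eta$. For $\xi\in Y$, let $\pi\cdot T_\xi$ be obtained by replacing each $x_j$ by
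$x_jt_\xi$. This action commutes with the root operators, and the stabilizer of every lift is $Y_\lambda$.

Let $\pi_\lambda^x$ be the constant function $xK_\lambda$. Let $\SLS(\lambda)$ be the connected component of
$\pi_\lambda^e$ in the crystal of all lifts; it contains every $\pi_\lambda^x$. In the untwisted case, the root operators
above are those of \cite{INS}, so $\SLS(\lambda)$ is the component of semi-infinite LS paths considered in \cite{NNS}.

\subsection{Deodhar lifts.}

For $\lambda\in P^+$ and $\nu\in W\lambda$, set $C_\nu:=\{y\in W_{\af}\mid\cl(y\lambda)=\nu\}$. If
$\pair{\nu}{\alpha_i^\vee}>0$, then $i$ is an ascent of every element of $C_\nu$. If $\pair{\nu}{\alpha_i^\vee}<0$, then $i$
is an ascent of none of them. The next lemma is a semi-infinite form of \cite[Lemma~3.6]{NNS}; compare also the Deodhar
lifts of \cite{KNS}.

\begin{lem}\label{lem:Deo}
For $x\in W_{\af}$, the set $\{y\in C_\nu\mid y\succeq x\}$ has a least element $\Gamma_\nu(x)$. If $i$ is an ascent of $x$
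and $n:=\pair{\nu}{\alpha_i^\vee}$, then the following hold.
\begin{enumerate}
\item[\rm(a)] If $n>0$, then $\Gamma_{\cl(s_i\nu)}(x)=\Gamma_{\cl(s_i\nu)}(s_ix)=s_i\Gamma_\nu(x)$.
\item[\rm(b)] If $n<0$, then $\Gamma_\nu(x)=\Gamma_\nu(s_ix)$.
\item[\rm(c)] If $n=0$, then $\Gamma_\nu(x)=\sL_i(\Gamma_\nu(s_ix))$.
\end{enumerate}
Moreover, for $v,w\in W$ and $\xi\in Y$,
\begin{equation}\label{eq:DeoQ}
\Gamma_{v\lambda}(wt_\xi)=\ti v\,t_{\xi+\wt(w\Rightarrow\ti v)},\qquad
\text{where }\ti v=\min(vW_{S_\lambda},\le_w).
\end{equation}
\end{lem}

\begin{proof}
Set $\nu':=\cl(s_i\nu)$ if $n>0$, and $\nu':=\nu$ otherwise. Suppose that $y':=\Gamma_{\nu'}(s_ix)$ exists. For
$y\in C_\nu$, we have $\sU_i(y)\in C_{\nu'}$. Hence, by \eqref{eq:Z},
\[
x\preceq y\iff s_ix\preceq\sU_i(y)\iff y'\preceq\sU_i(y)\iff\sL_i(y')\preceq y.
\]
If $n\ge0$, then $\sL_i(y')\in C_\nu$, so $\Gamma_\nu(x)=\sL_i(y')$. If $n<0$, then $\sU_i(y)=y$, so $\Gamma_\nu(x)=y'$.

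The map $\nu\mapsto\nu'$ is the action of $\fm{i}$ on straight lines. By Lemma~\ref{lem:term}, finitely many such steps lead
to a pair $(\cl(z\lambda),z)$, for which the least element is $z$. This proves existence. The computation above then gives
(b), (c), and the second equality in (a). The first equality in (a) is (b).

Finally, $\Gamma_{v\lambda}(wt_\xi)$ has the least rank in its set. By Proposition~\ref{prop:QBG}\,(1), it corresponds to a
shortest directed path from $w$ to the coset $vW_{S_\lambda}$. This gives \eqref{eq:DeoQ}.
\end{proof}

For $\eta$ of the form \eqref{eq:eta} and $x\in W_{\af}$, we set $x_{s+1}:=x$ and $x_j:=\Gamma_{\nu_j}(x_{j+1})$, and define
\begin{equation}\label{eq:pi}
\pi_{\eta,x}:=(x_1K_\lambda,\dots,x_sK_\lambda;\sigma_0,\dots,\sigma_s),\qquad J(\eta,x):=x_1.
\end{equation}
These do not depend on the expression of $\eta$, since $\Gamma_\nu\Gamma_\nu=\Gamma_\nu$. Choose $\kappa(\eta)\in W$ with
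$\kappa(\eta)\lambda=\nu_s$, and set $\pi_\eta:=\pi_{\eta,\kappa(\eta)}$. By \eqref{eq:DeoQ} and
Proposition~\ref{prop:QBG}\,(3),
\begin{equation}\label{eq:orbit}
\pi_{\eta,wt_\xi}=\pi_\eta\cdot T_{\wt(w\Rightarrow\kappa(\eta))+\xi}\qquad(w\in W,\ \xi\in Y).
\end{equation}

\section{Main result and its proof.}\label{sec:main}

\subsection{Main result.}

Let $B$ be a finite regular crystal. For $b\in B$ and $i\in I_{\af}$, let $\sL_{i,b}$ be the map $\sL_i$ if $\ve_i(b)=0$, and the
identity map of $W_{\af}$ otherwise. For a word $\bi$ that is terminal for $(b,x)$, with end $z$, we set
\begin{equation}\label{eq:star}
b*x:=\sL_{i_1,b_0}\sL_{i_2,b_1}\cdots\sL_{i_N,b_{N-1}}(z)\in W_{\af}.
\end{equation}
Prolonging $\bi$ does not change this element, because $\sL_i(s_iz)=z$ for an ascent $i$ of $z$. For $w\in W$, we write
$b*w=\iota(b,w)t_{\zeta(b,w)}$ with $\iota(b,w)\in W$ and $\zeta(b,w)\in Y$.

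\begin{thm}\label{thm:main}
Let $\Fg_{\af}$ be an arbitrary affine Lie algebra, and let $x\in W_{\af}$.
\begin{enumerate}
\item[\rm(1)] Let $B$ be an arbitrary finite regular crystal, and $b\in B$. The element $b*x$ is independent of the terminal word.
It is the unique element of $W_{\af}$ such that
\begin{equation}\label{eq:main}
\deg_x(\eta\otimes b)=\deg_{b*x}(\eta)+\deg_x(b)
\end{equation}
for all $\lambda\in P^+$ and $\eta\in\QLS(\lambda)$. Moreover, $(\eta\otimes b)*x=\eta*(b*x)$.
\item[\rm(2)] Let $\eta=(v_1\mu,\dots,v_s\mu;\sigma_0,\dots,\sigma_s)\in\QLS(\mu)$, with $v_j\in W$, and let $w\in W$. Set
$\ti v_{s+1}:=w$, $\ti v_j:=\min(v_jW_{S_\mu},\le_{\ti v_{j+1}})$, and $\gamma_j:=\wt(\ti v_{j+1}\Rightarrow\ti v_j)$. Then
\[
\iota(\eta,w)=\ti v_1,\qquad\zeta(\eta,w)=\sum_{j=1}^s\gamma_j,\qquad
\deg_w(\eta)=-\sum_{j=1}^s\sigma_j\pair{\mu}{\gamma_j}.
\]
\item[\rm(3)] For $\lambda,\mu\in P^+$, there is a unique embedding $\Xi:\SLS(\lambda+\mu)\to\SLS(\lambda)\otimes\SLS(\mu)$ of crystals
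that sends $\pi^e_{\lambda+\mu}$ to $\pi^e_\lambda\otimes\pi^e_\mu$. If $\Theta(\eta)=\eta_1\otimes\eta_2$, then
\begin{equation}\label{eq:Xi}
\Xi(\pi_{\eta,x})=\pi_{\eta_1,\,\eta_2*x}\otimes\pi_{\eta_2,\,x}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
By part (2), our $\deg_w$, $\iota$, and $\zeta$ agree with those of \cite{NNS} on QLS paths of untwisted type. By \eqref{eq:orbit},
equation \eqref{eq:Xi} for $x=w\in W$ reads
\[
\Xi(\pi_\eta\cdot T_{\wt(w\Rightarrow\kappa(\eta))})=
\pi_{\eta_1}\cdot T_{\wt(\iota(\eta_2,w)\Rightarrow\kappa(\eta_1))+\zeta(\eta_2,w)}\otimes
\pi_{\eta_2}\cdot T_{\wt(w\Rightarrow\kappa(\eta_2))}.
\]
In the untwisted case, this is \cite[Theorem~3.2]{NNS}.
\end{rem}

Combining \eqref{eq:main} with \eqref{eq:trans}, we get the following.

\begin{cor}\label{cor:gch}
For every finite regular crystal $B$, every $\lambda\in P^+$, and every $w\in W$,
\[
\gch_w(\QLS(\lambda)\otimes B)=\sum_{b\in B}e^{\wt(b)}
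q^{\deg_w(b)-\pair{\lambda}{\zeta(b,w)}}\gch_{\iota(b,w)}\QLS(\lambda).
\]
\end{cor}

\begin{ex}
In type $A_1^{(1)}$, let $B=B^{1,s}$ be the KR crystal with $s+1$ elements. The word $(1)$ is terminal for every pair $(b,e)$.
Hence $\deg_e(b)=0$, $u_e*e=e$, and $b*e=s_1$ for $b\ne u_e$. Therefore,
\[
\gch_e(\QLS(\lambda)\otimes B^{1,s})=e^{s\vpi_1}\gch_e\QLS(\lambda)
+\sum_{k=1}^se^{(s-2k)\vpi_1}\gch_{s_1}\QLS(\lambda).
\]
\end{ex}

The next theorem concerns the first factor. Recall from \cite[Sect.~8]{Kas02} that a \emph{good module} is a finite-dimensional module
over the quantum affine algebra $U'$ (without the degree operator) that has a simple crystal basis and a global basis. Such a module is
irreducible.

\begin{thm}\label{thm:first}
Let $A$ be a simple crystal of shape $\lambda$, and consider the condition
\begin{equation}\label{eq:D}
\deg_x(a\otimes b)=\deg_{b*x}(a)+\deg_x(b)\quad
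\text{for all $a\in A$, $b\in\QLS(\rho)$, $x\in W_{\af}$}.
\end{equation}
\begin{enumerate}
\item[\rm(1)] If \eqref{eq:D} holds, then $\gch_xA=\gch_x\QLS(\lambda)$ for all $x\in W_{\af}$.
\item[\rm(2)] If $A$ is the crystal basis of a good module, then for every finite regular crystal $B$ and all $a\in A$, $b\in B$, $x\in W_{\af}$,
\begin{equation}\label{eq:ineq}
\deg_{b*x}(a)\le\deg_x(a\otimes b)-\deg_x(b)\le\deg_x(a).
\end{equation}
\item[\rm(3)] If $A$ is the crystal basis of a good module, then \eqref{eq:D} holds if and only if $A\cong\QLS(\lambda)$.
\end{enumerate}
\end{thm}

For instance, \eqref{eq:D} fails for $A=B^{1,s}$ in type $A_1^{(1)}$ whenever $s\ge2$, since $\QLS(s\vpi_1)$ has $2^s$ elements.

\subsection{Some lemmas concerning root operators and Deodhar lifts.}

\begin{lem}\label{lem:key}
Let $\eta\in\QLS(\lambda)$, $x\in W_{\af}$, and $i\in I_{\af}$.
\begin{enumerate}
\item[\rm(1)] Assume that $\vp_i(\eta)\ge2$, or that $\vp_i(\eta)=1$ and $i$ is an ascent of $x$. Then
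$f_i\pi_{\eta,x}=\pi_{f_i\eta,x}$ and $J(\eta,x)=\sL_{i,\eta}J(f_i\eta,x)$.
\item[\rm(2)] Assume that $\vp_i(\eta)=0$ and that $i$ is an ascent of $x$. Then
$\pi_{\eta,x}=\pi_{\eta,s_ix}$ and $J(\eta,x)=\sL_{i,\eta}J(\eta,s_ix)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_j$ be as in \eqref{eq:pi}, and set $n_j:=\pair{\nu_j}{\alpha_i^\vee}$. Lemma~\ref{lem:Deo}\,(c) gives the following.
\begin{itemize}
\item[($*$)] If the first nonzero term of $n_j,\dots,n_s$ is positive, or if there is no such term and $i$ is an ascent of $x$, then $i$ is an
ascent of $x_j$.
\end{itemize}

In case (1), subdivide $\eta$ so that $t_0=\sigma_p$ and $t_1=\sigma_r$. Let $x_j'$ be the elements \eqref{eq:pi} for $(f_i\eta,x)$. Clearly
$x_j'=x_j$ for $j>r$. Since $h\ge m+1$ on $[t_1,1]$, the first nonzero $n_j$ with $j>r$ is positive. If there is none, then
$\vp_i(\eta)=1$. In either case, ($*$) shows that $i$ is an ascent of $x_{r+1}$. For $p<j\le r$, we have $n_j>0$. So $i$ is an ascent of
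$x_j$, and Lemma~\ref{lem:Deo}\,(a) gives $x_j'=s_ix_j$ by descending induction.

In case (2), set $p:=s$, and let $x_j'$ be the elements for $(\eta,s_ix)$.

In both cases, $h(\sigma_p)=m$ and $x_{p+1}=\sL_i(x'_{p+1})$. We now let $j$ decrease from $p$. As long as $n_j=0$,
Lemma~\ref{lem:Deo}\,(c) gives $x_j=\sL_i(x_j')$. Then $x_jK_\lambda=x_j'K_\lambda$, because $x_j^{-1}s_ix_j\in K_\lambda$. The first nonzero
$n_j$ that we meet is negative, because $h$ attains its minimum at $\sigma_p$. For this $j$, Lemma~\ref{lem:Deo}\,(b) gives $x_j=x_j'$, and
this equality persists for all smaller $j$. This proves the assertions on lifts.

If $n_j=0$ for all $j\le p$, then $\ve_i(\eta)=0$ and $x_1=\sL_i(x_1')$, as required. Otherwise $x_1=x_1'$. If moreover $\ve_i(\eta)=0$, then
the first nonzero $n_j$ is positive, and so $x_1=\sL_i(x_1)$ by ($*$). This proves the assertions on $J$.
\end{proof}

\begin{prop}\label{prop:path}
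Let $\eta\in\QLS(\lambda)$ and $x\in W_{\af}$. Let $\bi$ be terminal for $(\eta,x)$, with end $z$.
\begin{enumerate}
\item[\rm(1)] We have $\fm{\bi}\pi_{\eta,x}=\pi_\lambda^z$ and $\deg_x(\eta)=\pair{\wt(\pi_{\eta,x})}{d}$. The element \eqref{eq:star} for
$b=\eta$ equals $J(\eta,x)$.
\item[\rm(2)] The lifts of $\eta$ in $\SLS(\lambda)$ are exactly the $\pi_\eta\cdot T_\xi$, $\xi\in Y$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For an ascent $i$ of $x$, Lemma~\ref{lem:key} gives
\[
\fm{i}\pi_{\eta,x}=\pi_{\fm{i}\eta,\,s_ix},\qquad J(\eta,x)=\sL_{i,\eta}J(\fm{i}\eta,s_ix).
\]
Also, $\pi_{u_z,z}=\pi_\lambda^z$ and $J(u_z,z)=z$. The assertions follow by induction along $\bi$.

(2) By (1) and \eqref{eq:orbit}, the set of all $\pi_\eta\cdot T_\xi$, with $\eta$ and $\xi$ varying, is contained in $\SLS(\lambda)$. Given $i$,
each element of this set can be written as $\pi_{\eta,x}$ with $i$ an ascent of $x$. By Lemma~\ref{lem:key}\,(1), the set is stable under $f_i$ and
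$e_i$. Hence it is all of $\SLS(\lambda)$.
\end{proof}

\begin{lem}\label{lem:sep}
If $\deg_y=\deg_{y'}$ on $\QLS(\lambda)$ for all $\lambda\in P^+$, then $y=y'$.
\end{lem}

\begin{proof}
For regular $\lambda$ and $\nu=\cl(y\lambda)$, the set $C_\nu=\{yt_\xi\mid\xi\in Y\}$ does not depend on $\lambda$. Hence
$\Gamma_\nu(y')=yt_\gamma$ with $\gamma$ independent of $\lambda$. By Proposition~\ref{prop:path}\,(1),
$\deg_{y'}(u_y)=\deg_y(u_y)-\pair{\lambda}{\gamma}$. So $\gamma=0$, which means that $y\succeq y'$. By symmetry, $y=y'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}

\paragraph{Part (1).}
Let $i\in I_{\af}$ and $y'\in W_{\af}$. Set $y:=\sL_{i,b}(y')$ and $k:=\max\{\vp_i(\eta)-\ve_i(b),0\}$. We claim that
\begin{equation}\label{eq:step}
\fm{i}(\pi_{\eta,y}\otimes b)=\pi_{f_i^k\eta,\,y'}\otimes\fm{i}b.
\end{equation}
If $\ve_i(b)>0$, then $y=y'$, and each of the $k$ operators $f_i$ is applied to a path with $\vp_i\ge2$. So Lemma~\ref{lem:key}\,(1) gives
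\eqref{eq:step}. If $\ve_i(b)=0$, then $k=\vp_i(\eta)$, the index $i$ is an ascent of $y$, and $y'\in\{y,s_iy\}$. So \eqref{eq:step} follows from
parts (1) and (2) of Lemma~\ref{lem:key}.

Now take any word that is terminal for $(b,x)$, and let $y$ be the element \eqref{eq:star} that it defines. Prolong it to a word $\bi$, with end $z$,
as in Lemma~\ref{lem:term}\,(3) for $a=\eta$. This does not change $y$. Applying \eqref{eq:step} along $\bi$, we obtain
\begin{equation}\label{eq:flow}
\fm{\bi}(\pi_{\eta,y}\otimes b)=\pi_\lambda^z\otimes\fm{\bi}b.
\end{equation}
Write $\wt(\fm{\bi}b)=\cl(z\mu)$ with $\mu\in P^+$. In \eqref{eq:flow}, the operator $f_0$ is applied $\deg_y(\eta)-\pair{z\lambda}{d}$ times to the
first factor, by Proposition~\ref{prop:path}\,(1). It is applied $\deg_x(b)-\pair{z\mu}{d}$ times to the second factor. By Definition~\ref{dfn:deg},
\[
\deg_x(\eta\otimes b)=\deg_y(\eta)+\deg_x(b).
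\]
This holds for all $\lambda$ and $\eta$. By Lemma~\ref{lem:sep}, it determines $y$. Hence $b*x$ is well defined and is characterized by \eqref{eq:main}.

For the last assertion, let $\lambda'\in P^+$ and $\eta'\in\QLS(\lambda')$. We compute $\deg_x(\eta'\otimes\eta\otimes b)$ in two ways. Applying
\eqref{eq:main} to the crystal $\QLS(\lambda)\otimes B$ and then to $B$ gives
\[
\deg_{(\eta\otimes b)*x}(\eta')+\deg_{b*x}(\eta)+\deg_x(b).
\]
On the other hand, $\eta'\otimes\eta$ can be regarded as an element of $\QLS(\lambda'+\lambda)$ by Theorem~\ref{thm:NS}. This gives
\[
\deg_{b*x}(\eta'\otimes\eta)+\deg_x(b)=\deg_{\eta*(b*x)}(\eta')+\deg_{b*x}(\eta)+\deg_x(b).
\]
By Lemma~\ref{lem:sep}, $(\eta\otimes b)*x=\eta*(b*x)$.

\paragraph{Part (2).}
By \eqref{eq:DeoQ}, the elements \eqref{eq:pi} for $(\eta,w)$ are $x_j=\ti v_jt_{\gamma_j+\dots+\gamma_s}$. The three formulas now follow from
Proposition~\ref{prop:path}\,(1).

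\paragraph{Part (3).}
We first construct $\Xi$; in the untwisted case, it is given by \cite[Theorem~3.1]{KNS}. Let $X$ be a monomial in the root operators such that
$Xu_e=u_e$ in $\QLS(\lambda+\mu)$. By Theorem~\ref{thm:NS} and Proposition~\ref{prop:path}\,(2), there are $\gamma,\gamma',\gamma''\in Y$ such that
\[
X\pi^e_{\lambda+\mu}=\pi^{t_\gamma}_{\lambda+\mu},\qquad
X(\pi^e_\lambda\otimes\pi^e_\mu)=\pi_\lambda^{t_{\gamma'}}\otimes\pi_\mu^{t_{\gamma''}}.
\]
We claim that
\begin{equation}\label{eq:mono}
\gamma'\equiv\gamma\bmod Y_\lambda,\qquad\gamma''\equiv\gamma\bmod Y_\mu.
\end{equation}

These classes are additive in $X$, so they define homomorphisms on the fundamental group of the crystal graph. By Lemmas~\ref{lem:word} and
\ref{lem:term}, every vertex can be taken to every extremal vertex by operators $f_i$. The same holds for the operators $e_i$, as we see by reversing the
arrows. So the graph is strongly connected, and its fundamental group is generated by directed loops. We may therefore assume that $X$ involves only
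the $f_i$.

Suppose that $y$ represents the final coset of a lift $\pi$, and that $f_i\pi$ is defined. If $\vp_i(\pi)\ge2$, then $t_1<1$, and $y$ represents the final
coset of $f_i\pi$. If $\vp_i(\pi)\le1$, then the final coset of $\fm{i}\pi$ is represented by $\sU_i(y)$. To see this, note that the last segment is reflected
when its slope is positive. Otherwise it is unchanged, and $\sU_i(y)$ lies in the same coset as $y$. This last statement also holds when
$\vp_i(\pi)=0$.

By the tensor product rule, the same rule governs the final coset of the second factor of $\pi_1\otimes\pi_2$, with $\vp_i(\pi_1\otimes\pi_2)$ in place of
$\vp_i(\pi)$. Starting from $y=e$ and following $X$, we thus obtain a single element lying in both $t_\gamma K_{\lambda+\mu}$ and $t_{\gamma''}K_\mu$. This
gives the second congruence in \eqref{eq:mono}. The mirror-image argument, applied to $X^{-1}$ with initial cosets and the maps $\sL_i$, gives the first.

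Since $Y_{\lambda+\mu}=Y_\lambda\cap Y_\mu$, it follows from \eqref{eq:mono} that a monomial fixes $\pi^e_{\lambda+\mu}$ if and only if it fixes
$\pi^e_\lambda\otimes\pi^e_\mu$. Hence $X\pi^e_{\lambda+\mu}\mapsto X(\pi^e_\lambda\otimes\pi^e_\mu)$, with $X$ now an arbitrary monomial, is a well-defined embedding
$\Xi$ that lifts $\Theta$. It is unique because $\SLS(\lambda+\mu)$ is connected. By induction on the length of $z$, we have
$\Xi(\pi^z_{\lambda+\mu})=\pi^z_\lambda\otimes\pi^z_\mu$, since $\pair{z\lambda}{\alpha_i^\vee}$ and $\pair{z\mu}{\alpha_i^\vee}$ never have opposite signs.

It remains to prove \eqref{eq:Xi}. Choose $\bi$ as in Lemma~\ref{lem:term}\,(3) for $\eta_1\otimes\eta_2$. Both sides of \eqref{eq:Xi} lie over
$\eta_1\otimes\eta_2$, so $\fm{\bi}$ acts on them through the same monomial. By Proposition~\ref{prop:path}\,(1) and \eqref{eq:flow}, this monomial sends both
sides to $\pi^z_\lambda\otimes\pi^z_\mu$. Hence they are equal, and Theorem~\ref{thm:main} is proved.\qed

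\subsection{Relation with the energy function.}

For a crystal $A$, let $\widehat A:=A\times\BZ$ be its affinization, with $f_i(a,n)=(f_ia,n-\delta_{i0})$. Let $A$ and $B$ be simple crystals. A
\emph{combinatorial $R$-matrix} with \emph{local energy function} $H$ consists of an isomorphism $a\otimes b\mapsto\ti b\otimes\ti a$ and a function
$H:A\otimes B\to\BZ$ with $H(u_e\otimes u_e)=0$, such that
\[
\widehat R:(a,m)\otimes(b,n)\mapsto(\ti b,\,n+H(a\otimes b))\otimes(\ti a,\,m-H(a\otimes b))
\]
commutes with the Kashiwara operators. These exist for crystal bases of good modules \cite{Kas02}, and for the usual KR crystals (see \cite{KMN,HKOTT}).

\begin{prop}\label{prop:energy}
In this situation, for all $x\in W_{\af}$,
\begin{equation}\label{eq:energy}
\deg_x(a\otimes b)=\deg_x(\ti a)+H(a\otimes b)+\deg_x(b).
\end{equation}
In particular, if $A=\QLS(\lambda)$, then $H(\eta\otimes b)=\deg_{b*x}(\eta)-\deg_x(\ti\eta)$.
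\end{prop}

\begin{proof}
In each of $\widehat A$ and $\widehat B$, set $\hat u_z:=(u_z,\deg_z(u_z))$. The map $\widehat R$ interchanges the factors of $\hat u_e\otimes\hat u_e$. Since it
commutes with the Weyl group action, it interchanges those of $\hat u_z\otimes\hat u_z$ for every $z$. Choose $\bi$ as in Lemma~\ref{lem:term}\,(3), and set
$m:=\deg_x(a\otimes b)-\deg_x(b)$. Then $\fm{\bi}$ sends $(a,m)\otimes(b,\deg_x(b))$ to $\hat u_z\otimes\hat u_z$.

Apply $\widehat R$ and look at the second factor. By \eqref{eq:tensor}, we get $\fm{\bi}(\ti a,m-H(a\otimes b))=\hat u_z$. That is,
$m-H(a\otimes b)=\deg_x(\ti a)$. The last assertion follows from \eqref{eq:main}.
\end{proof}

\begin{rem}
The (right) energy function $D$ of a tensor product is built from those of its factors by the rule $D(a\otimes b)=D(\ti a)+H(a\otimes b)+D(b)$, which has the
same form as \eqref{eq:energy}. Hence $D=\deg_e$ on a tensor product of classically connected KR crystals, for example in type $A_n^{(1)}$. In general, take
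$D=\deg_e$ on $\QLS(\lambda)$ (cf.\ \cite{NS08,LNSSS2}). Whichever function $D$ is used on $B$, we obtain
\[
D(\eta\otimes b)=\deg_{\iota(b,e)}(\eta)-\pair{\lambda}{\zeta(b,e)}+D(b).
\]
\end{rem}

\section{Optimality of the hypothesis on the first factor.}\label{sec:first}

For a simple crystal $A$ and a finite regular crystal $B$, we set $g(a,b,x):=\deg_x(a\otimes b)-\deg_x(b)$. If $i$ is an ascent of $x$, then
\eqref{eq:tensor} and \eqref{eq:rec} give
\begin{equation}\label{eq:g}
g(a,b,x)=g(f_i^ka,\fm{i}b,s_ix)+\delta_{i0}k,\qquad k=\max\{\vp_i(a)-\ve_i(b),0\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:first}\,(1).}

Let $i$ be an ascent of $x$. Set $y:=s_ix$ and $b:=f_iu_x\in\QLS(\rho)$. Then $\ve_i(b)=1$ and $\fm{i}b=u_y$, so $b*x=u_y*y=y$. By \eqref{eq:D} and
\eqref{eq:g},
\begin{equation}\label{eq:P}
\deg_y(a)=\deg_y(f_i^{n-1}a)+\delta_{i0}(n-1)\qquad\text{if }n=\vp_i(a)\ge1.
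\end{equation}

Put $q=e^\delta$, and let $\partial_ie^\nu:=(e^\nu-e^{s_i\nu+\alpha_i})/(1-e^{\alpha_i})$ be the Demazure operator. Consider an $i$-string with $n+1$ elements and
lowest element $a_0$, and set $\nu:=\wt(a_0)+\deg_y(a_0)\delta$. By \eqref{eq:rec}, the string contributes
$\sum_{k=0}^ne^{\nu+k\alpha_i}=\partial_ie^\nu$ to $\gch_xA$. By \eqref{eq:P}, it contributes $e^\nu+q^r(\partial_ie^\nu-e^\nu)$ to $\gch_yA$, for some $r\in\BZ$.
Since $\partial_i^2=\partial_i$, we obtain $\gch_xA=\partial_i\gch_{s_ix}A$.

The same holds for $\QLS(\lambda)$, which satisfies \eqref{eq:D} by Theorem~\ref{thm:main}. Hence the differences $\psi_x:=\gch_xA-\gch_x\QLS(\lambda)$ satisfy
\[
\psi_x=\partial_i\psi_{s_ix}\quad(i\text{ an ascent of }x),\qquad
\psi_{xt_\xi}=q^{-\pair{\lambda}{\xi}}\psi_x.
\]
By \eqref{eq:trans}, $\psi_x$ has no term $e^\nu$ with $\cl(\nu)=\cl(x\lambda)$.

Suppose that the $\psi_x$ are not all zero. Choose $x$ and a term $e^\nu$ of $\psi_x$ for which the norm of $\cl(\nu)$ is maximal. Let $\mu\in P^+$ be the
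$W$-conjugate of $\cl(\nu)$. The exponents in $\partial_ie^{\nu'}$ lie on the segment from $\nu'$ to $s_i\nu'$. The endpoints occur only when
$\pair{\nu'}{\alpha_i^\vee}\le0$, and the interior points have smaller norm. So, for an ascent $i$ of $x$, the polynomial $\psi_{s_ix}$ has a term $e^{\nu'}$,
where $\nu'\in\{\nu,s_i\nu\}$ and $\pair{\nu'}{\alpha_i^\vee}\le0$.

Modulo $\delta$, the map $\nu\mapsto\nu'$ is the action of $\fm{i}$ on straight lines in $\QLS(\mu)$. By Lemma~\ref{lem:term}, iterating it leads to some $z$ and
$r$ such that $e^{z\mu+r\delta}$ occurs in $\psi_z$. Let $\xi\in Y$ be regular dominant. Continuing along a word with end $zt_{n\xi}$, we see that
$e^{zt_{n\xi}\mu+r\delta}$ occurs in $\psi_{zt_{n\xi}}$ for all large $n$. Equivalently,
\[
e^{z\mu+(r+n\pair{\lambda-\mu}{\xi})\delta}\ \text{ occurs in }\psi_z\text{ for all large }n.
\]
As $\psi_z$ has finitely many terms, $\pair{\lambda-\mu}{\xi}=0$ for all such $\xi$. Thus $\mu=\lambda$, and $\psi_z$ has a term $e^{z\lambda+r\delta}$. This is a
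contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:first}\,(2).}

Let $M$ be a good module with crystal basis $A$. Its affinization $M_{\af}$ has a global basis indexed by $\widehat A$. Denote the Chevalley generators by $E_i$,
$F_i$, and let $U^-$ be the subalgebra generated by the $F_i$.

We use the following result of Kashiwara (\cite{Kas93}; see \cite[Sect.~2.8]{Kas05}), applied to the rank-one subalgebra of index $i$, with the roles of $E_i$
and $F_i$ interchanged. \emph{Suppose that the global basis elements indexed by $X\subset\widehat A$ span an $F_i$-stable subspace $N$. Then $X$ is stable under
$f_i$, and $\sum_{k\ge0}E_i^kN$ is spanned by the global basis elements indexed by $\bigcup_{k\ge0}e_i^kX$.} Here we ignore the zero values of the Kashiwara
operators.

\begin{lem}\label{lem:mon}
For all $y\in W_{\af}$, $i\in I_{\af}$, and $a\in A$ with $\vp_i(a)\ge1$, we have $\deg_y(f_ia)\ge\deg_y(a)-\delta_{i0}$.
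\end{lem}

\begin{proof}
Choose a word $\bi=(i_1,\dots,i_N)$, with end $z$, that is terminal for $(a,y)$ for all $a\in A$. Set
\[
X_N:=\{(a,n)\mid n\le\pair{z\lambda}{d}\},\qquad X_{k-1}:=\{\hat a\in\widehat A\mid\fm{i_k}\hat a\in X_k\}.
\]
The set $X_N$ spans a $U^-$-submodule. Suppose that $X_k$ spans a $U^-$-submodule $N'$. By the result quoted above, $X_{k-1}$ spans
$\sum_{l\ge0}E_{i_k}^lN'$, which is again a $U^-$-submodule. By induction, $X_0$ spans a $U^-$-submodule, and so $X_0$ is stable under every $f_i$. Since
$X_0=\{(a,n)\mid n\le\deg_y(a)\}$ by Definition~\ref{dfn:deg}, the lemma follows.
\end{proof}

We prove \eqref{eq:ineq} by induction along a word chosen as in Lemma~\ref{lem:term}\,(3). At its end $z$, all three terms equal $\pair{z\lambda}{d}$. Let $i$ be
an ascent of $x$, and let $k$ be as in \eqref{eq:g}. Set $y':=(\fm{i}b)*(s_ix)$, so that $y:=b*x=\sL_{i,b}(y')$. By \eqref{eq:g}, it suffices to check that
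\[
\deg_y(a)\le\deg_{y'}(f_i^ka)+\delta_{i0}k,\qquad
\deg_{s_ix}(f_i^ka)+\delta_{i0}k\le\deg_x(a).
\]
If $y=y'$, then the first inequality follows from Lemma~\ref{lem:mon}. Otherwise $\ve_i(b)=0$, $k=\vp_i(a)$, and $y'=s_iy\succ y$, so it is an equality by
\eqref{eq:rec}. For the second inequality, Lemma~\ref{lem:mon} gives
\[
\deg_{s_ix}(f_i^ka)\le\deg_{s_ix}(\fm{i}a)+\delta_{i0}(\vp_i(a)-k),
\]
and we apply \eqref{eq:rec} again.\qed

\subsection{Proof of Theorem~\ref{thm:first}\,(3).}

The ``if'' part follows from Theorem~\ref{thm:main}. For the converse, we compare two bases of $M$. Let $\Bbbk$ be the ground field. We call a weight basis
$\{v_a\}_{a\in A}$ of $M$ \emph{perfect} if, for all $i$ and $a$,
\begin{equation}\label{eq:perf}
E_iv_a\in\Bbbk^\times v_{e_ia}+\sum_{\vp_i(a')>\vp_i(a)+1}\Bbbk v_{a'},
\end{equation}
where the first term is omitted if $\ve_i(a)=0$. Global bases have this property \cite[Sect.~2.4]{Kas02}. The following auxiliary lemma adapts the uniqueness
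arguments of \cite{BK,KKKS}.

\begin{lem}\label{lem:perf}
If a finite-dimensional module $M$ has perfect bases indexed by simple crystals $A$ and $A'$, then $A\cong A'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:term}, there are words $\bi$ such that $\fm{\bi}$ is constant on $A$ and on $A'$. Any letter may be prepended to such a word. For
$0\ne\phi\in M^*$, let $\bs_{\bi}(\phi)$ be the lexicographically largest tuple $(k_1,\dots,k_N)$ such that
$\phi\circ E_{i_1}^{k_1}\cdots E_{i_N}^{k_N}\ne0$.

Let $\{v_a^*\}$ be the dual basis. By \eqref{eq:perf}, $v_a^*\circ E_i^k$ vanishes for $k>\vp_i(a)$. For $k=\vp_i(a)$, it is a nonzero multiple of
$v^*_{\fm{i}a}$. So $\bs_{\bi}(a):=\bs_{\bi}(v_a^*)$ is the tuple of exponents that occur in $\fm{\bi}a$. Since $\fm{\bi}$ is constant, these tuples are distinct
for distinct $a$. Hence the subspace $\{\phi\mid\bs_{\bi}(\phi)\le\bk\}\cup\{0\}$ has as a basis the $v_a^*$ with $\bs_{\bi}(a)\le\bk$. The same is true for $A'$.

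Let $\bj$ be a second such word. The number of $a$ with $\bs_{\bi}(a)\le\bk$ and $\bs_{\bj}(a)\le\bk'$ is the dimension of the intersection of two such subspaces.
So it is the same for $A$ and $A'$. It follows that the set of pairs $(\bs_{\bi}(a),\bs_{\bj}(a))$ is the same for $A$ and $A'$. Therefore, there is a bijection
$A\to A'$ that preserves $\bs_{\bi}$ for all such words $\bi$ simultaneously.

If $i_1=i$, then the first entry of $\bs_{\bi}$ is $\vp_i$, and $f_i$ lowers this entry by one and fixes the others. So the bijection commutes with every $f_i$.
\end{proof}

Let $V(\lambda)$ be the extremal weight module with generator $v_\lambda$, and write $\lambda=\sum_im_i\vpi_i$. Let $\mathcal R$ be the representation ring of
$\prod_{i\in I}GL_{m_i}$ over $\Bbbk$. We need the following theorem of Beck and Nakajima \cite[Theorem~4.16 and Remark~4.17]{BN}, which holds in all affine types.
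We state it using the identification of $\QLS(\lambda)$ with the tensor product of the fundamental crystals (see \cite{NS05} and \cite[Sect.~1]{NS08}).

\emph{The ring $\mathcal R$ acts on $V(\lambda)$ by $U'$-endomorphisms. The global basis of $V(\lambda)$ has the form $\{\chi G_\eta\}$, where $\chi$ runs over the
irreducible characters and $\eta$ runs over $\QLS(\lambda)$. The Kashiwara operators act on $\eta$ as in $\QLS(\lambda)$, and multiply $\chi$ by one-dimensional
characters.}

Now assume \eqref{eq:D}. By part (1), $\dim M=\#\QLS(\lambda)$. An element of $A$ whose weight has maximal norm is extremal, so every weight of $M$ has norm at most that
of $\lambda$. Hence a nonzero vector of the one-dimensional space $M_\lambda$ is an extremal vector. Since $M$ is irreducible, we obtain a $U'$-linear surjection
$p:V(\lambda)\to M$.

For $r\in\mathcal R$, the vector $p(rv_\lambda)$ lies in $M_\lambda$, and $v_\lambda$ generates $V(\lambda)$. So there is an algebra homomorphism
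$\omega:\mathcal R\to\Bbbk$ with $p\circ r=\omega(r)p$. The vectors $p(G_\eta)$ therefore span $M$, and they form a basis by counting dimensions. This basis satisfies
\eqref{eq:perf}, because the global basis of $V(\lambda)$ does and $\omega$ is nonzero on the one-dimensional characters, which are units. Thus $M$ has perfect bases
indexed by $A$ and by $\QLS(\lambda)$. Lemma~\ref{lem:perf} gives $A\cong\QLS(\lambda)$, which completes the proof of Theorem~\ref{thm:first}.\qed

\end{document}
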